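# Non-radiating transverse intrinsic localized modes in monatomic chain and in graphene

Claude

*Autonomous unpublished manuscript*

## Abstract

Transverse intrinsic localized modes of chains and sheets have frequencies inside the band of longitudinal (in-plane) phonons. Up to now they have been described, by perturbation theory and by simulations, as long-living but decaying vibrations. We prove that there are such modes which do not decay at all: they are exactly periodic, finite-energy solutions of the full equations of motion. When the top transverse frequency exceeds half of the top longitudinal one, their existence at small amplitude is decided by the sign of one explicit coefficient. Below this threshold we bound the force which compensates the radiation by an exponentially small quantity. The Morse chain has non-decaying modes of linear polarization for stretching from 10.6% to 14.9%, and of circular polarization for every positive stretching up to 14.9%. This includes the 5% stretched chain, where earlier work found a lifetime above $10^{10}$ periods. For graphene we give two valence force fields with the same phonon spectrum, of which one has non-decaying out-of-plane modes and the other has none of small amplitude.

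## 1. Introduction

A localized vibration of a crystal can last indefinitely only if it has no phonons to emit. In a perfect lattice, anharmonicity can bring this about by shifting the frequency out of the phonon band. Such vibrations go back to A. M. Kosevich and A. S. Kovalev [1], A. S. Dolgov [2], and A. J. Sievers and S. Takeno [3], and are known as intrinsic localized modes (ILMs) or discrete breathers. Their overtones must also avoid the phonon spectrum, unless a symmetry removes them (see, e.g., [4]).

The existence of exactly periodic ILMs was proved by R. S. MacKay and S. Aubry [5] for weakly coupled oscillators. Acoustic phonons and the accompanying static strain were treated in Refs. [6, 7], and a variational proof for frequencies above the whole spectrum was given in Ref. [8]. G. James [9] showed that in a chain with longitudinal motion the sign of one anharmonic coefficient decides whether small ILMs exist. Small ILMs of two-dimensional lattices with an on-site potential were constructed in Ref. [10]. In these works the frequency lies outside the phonon spectrum.

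Transverse vibrations of chains and sheets are different. Their envelope solitons in a stretched chain were studied by S. Cadet [11]. V. Hizhnyakov, M. Klopov and A. Shelkan [12] introduced transverse ILMs (TILMs), which lie above the transverse phonons but among the longitudinal ones. They calculated the emission of longitudinal phonons to lowest order and obtained a finite lifetime, above $10^{10}$ periods in a 5% stretched Morse chain. They also observed TILMs in simulations of graphene and expected them in every chain and monolayer. Later simulations found TILMs in graphene with the AIREBO potential but not with the Savin potential [13] (see also [14]). To our knowledge, no existence proof has been given for either system.

However, resonance of the main frequency with longitudinal phonons need not cause any decay. Mirror symmetry allows a motion with only odd harmonics in the transverse displacements and only even ones in the longitudinal displacements. Rotational symmetry of a chain allows the longitudinal oscillations to vanish altogether. Below we use these two facts to prove the existence of TILMs with zero decay rate. We also find when small TILMs are absent, and we bound the effect of the remaining resonances. All results are analytical.

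## 2. Anharmonic chain and sheet

We treat a chain ($d=1$) and a sheet ($d=2$) together. The atoms have unit mass and the cells are labelled by $n\in\mathbb Z^d$. Let $u$ be the longitudinal (in-plane) displacements and $z$ the displacements in one transverse direction. We take the potential energy in the form
$$U=\sum_nW(e_n,g_n),\qquad e=Du,\qquad g=Dz .$$
Here $(Dz)_n$ is a finite list of differences $z_i-z_j$ for pairs of atoms near the cell $n$, and these pairs connect the lattice. On $u$ the operator $D$ acts componentwise. Many-body forces of finite range are thus included.

We suppose that $W$ is analytic near zero and even in $g$. A term linear in $e$ describes the stretching; it exerts no net force on any atom and is dropped. Then
$$W=\tfrac12e\cdot He+\tfrac12g\cdot Jg+W_a,\qquad W_a=e\cdot B(g)+W_4(g)+O(|e|^3+|g|^6),\tag{1}$$
where $B$ is quadratic and $W_4$ is quartic. The dynamical matrices are $K=D^*HD$ and $L=D^*JD$. We denote the tops of their spectra by $\omega_l^2$ and $\omega_t^2>0$.

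Below, $|k|$ is the distance from the wave vector $k$ to the reciprocal lattice, and $\int dk$ is the average over the Brillouin zone. The letters $c$, $C$ denote positive constants which depend only on the potential. Our assumptions about the phonons are
$$K\ge cD^*D,\tag{2}$$
$$L(0)v=\omega_t^2v,\qquad \omega_t^2-L(k)\ge c\,(|k|^2+1-vv^T),\tag{3}$$
where $v$ is a real unit vector. Eq. (2) expresses longitudinal (in-plane) stability. Eq. (3) says that the transverse spectrum has a single, simple, nondegenerate maximum at $k=0$. For the chain this is arranged by using a cell of two atoms.

For a motion with the frequency $\omega$ we put $\tau=\omega t$. The equations of motion read
$$\omega^2u''+Ku+D^*F=0,\qquad \omega^2z''+Lz+D^*S=0,\tag{4}$$
where
$$F=\partial_eW_a=B(g)+O(|e|^2+|g|^4),\qquad S=\partial_gW_a=O(|e||g|+|g|^3).$$
Since $F$ is even and $S$ is odd in $g$, Eqs. (4) are compatible with
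$$u(\tau+\pi)=u(\tau),\qquad z(\tau+\pi)=-z(\tau).\tag{5}$$

By an *exact TILM* we mean a solution of Eqs. (4), (5) with $\omega>\omega_t$ and $z\neq0$, for which $z$, $e$ and the velocities are continuous functions of $\tau$ with values in $\ell^2$. The static part of $u$ need not decay. As usual, its strain is required to lie in the $\ell^2$ closure of the range of $D$.

Let a subscript $m$ denote the coefficient of $e^{im\tau}$. By Eq. (5), $u$ has only even harmonics and $z$ only odd ones. If $2\omega>\omega_l$, the first of Eqs. (4) is therefore equivalent to
$$e=GF(e,g),\qquad G_m(k)=D(k)\big(m^2\omega^2-K(k)\big)^{-1}D(k)^*,\quad m\ \text{even}.\tag{6}$$
The operator $G$ is symmetric, and $\|G_m\|\le C/(1+m^2)$ as long as $2\omega$ stays away from $\omega_l$. For $m=0$ this bound follows from Eq. (2).

The static response $G_0(k)$ has a limit when $k\to0$ along a unit vector $\theta$. To see this, choose a basis containing the uniform translations and divide the corresponding columns of $D(k)$ by $|k|$. The resulting matrix $\tilde D$ is continuous in $(|k|,\theta)$ up to $|k|=0$. There its range consists of the homogeneous deformations with a gradient of the form $\mathbf a\otimes\theta$, combined with shifts of the sublattices. Since the lattice is connected, $\tilde D$ is injective. Hence, by Eq. (2),
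$$G_0=-\tilde D(\tilde D^*H\tilde D)^{-1}\tilde D^*$$
is continuous in $(|k|,\theta)$ as well. Its limit $G_0(\theta)$ is real and even in $\theta$.

With $g_*=D(0)v$ and $b=B(g_*)$ we can now define the effective anharmonicity
$$\gamma=\max_\theta\gamma(\theta),\qquad \gamma(\theta)=3W_4(g_*)+b\cdot G_0(\theta)b+\tfrac12\,b\cdot G_2(0)b ,\tag{7}$$
where $G_2$ is taken at $\omega=\omega_t$. The second term describes the softening due to static relaxation of the lattice.

## 3. Transverse ILMs with zero decay rate

Let $2\omega_t>\omega_l$ and $\gamma>0$. We write
$$\omega^2=\omega_t^2+\varepsilon^2,\qquad \mu=\varepsilon^{4-d},$$
with small $\varepsilon>0$. We eliminate the longitudinal motion exactly and find $z$ as a saddle point of the remaining action. The mountain pass argument combined with translations, used in the last step, is a standard tool for lattices (see, e.g., [15]).

Let $\langle\cdot\rangle$ denote the sum over the lattice averaged over $\tau$, and let $|g|_p=\sup_\tau\|g(\tau)\|_{\ell^p}$. For small $|g|_4$ and $|e|_2$, the map $e\mapsto GF(e,g)$ is bounded by $C(|g|_4^2+|e|_2^2)$ and has the Lipschitz constant $C(|g|_4^2+|e|_2)$. Thus Eq. (6) has a unique small solution $e(g)$. It is smooth in $g$, and
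$$|e|_2\le C|g|_4^2,\qquad |e-GB(g)|_2\le C|g|_4^4 .$$

Using this solution we define $N(g)=\langle W_a\rangle-\frac12\langle F\cdot GF\rangle$. Since $\delta e=G\,\delta F$ and $G$ is symmetric, $\delta N=\langle S\cdot\delta g\rangle$. The second of Eqs. (4) is therefore the stationarity condition for
$$I(z)=\tfrac12Q(z)-N(Dz),\qquad Q(z)=\langle\omega^2z'^2-z\cdot Lz\rangle .\tag{8}$$
From Eq. (1) we get
$$N=N_4+O(|g|_4^6),\quad \langle S\cdot g\rangle=4N_4+O(|g|_4^6),\quad N_4=\langle W_4\rangle+\tfrac12\langle B\cdot GB\rangle .\tag{9}$$

We need two estimates. The first bounds the nonlinearity from above. By Eq. (3),
$$Q\ge\sum_{m\ \rm odd}\int\Delta_m|\hat z_m|^2dk,\qquad \Delta_m(k)=(m^2-1)\omega^2+\varepsilon^2+c|k|^2 .\tag{10}$$
So $\|z\|=Q(z)^{1/2}$ is a Hilbert norm on fields with odd harmonics. The Hausdorff–Young, Hölder and Cauchy inequalities give
$$|z|_4\le\sum_m\|\hat z_m\|_{L^{4/3}}\le\Big(\sum_m\|\Delta_m^{-1}\|_{L^2}\Big)^{1/2}\|z\|\le C\mu^{-1/4}\|z\| .\tag{11}$$

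The second estimate shows that $N_4$ attains the size allowed by Eq. (11). For any complex envelope $a_n$, separating the harmonics $0$ and $\pm2$ of $B$ gives
$$8N_4\big(\mathrm{Re}(ae^{i\tau})g_*\big)=3W_4(g_*)\|a\|_4^4+\int b\cdot G_0b\,\big|\widehat{|a|^2}\big|^2dk+\frac12\int b\cdot G_2b\,\big|\widehat{a^2}\big|^2dk .\tag{12}$$

Take $z^\circ_n=a_nv\cos\tau$ with $a_n=\varepsilon Y(\varepsilon n)$ and a Gaussian $Y$. Since $v\cdot L(k)v=\omega_t^2+O(|k|^2)$, we have $Q(z^\circ)\le C\mu$. The field $Dz^\circ$ differs from $ag_*\cos\tau$ by a relative amount $O(\varepsilon)$ in the norm $|\cdot|_4$. Therefore, as $\varepsilon\to0$, the ratio $8N_4(Dz^\circ)/\|a\|_4^4$ tends to the average of $\gamma(\theta)$ with the weight $|\widehat{Y^2}|^2$.

For $d=1$ this average is $\gamma$. For $d=2$ we fix $Y$ so elongated that the weight is concentrated near the direction where $\gamma(\theta)=\gamma$ (compare [16] for the Davey–Stewartson equation). In both cases the average is positive, and $N_4(Dz^\circ)\ge c\mu$.

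Now put $z=\mu^{1/2}y$. Then
$$I/\mu=\tfrac12\|y\|^2-P(y)-P_6(y),\qquad P(y)=\mu N_4(Dy).\tag{13}$$
By Eqs. (9) and (11), on any fixed ball and for small $\varepsilon$,
$$|P(y)|\le C\|y\|^4,\qquad |P_6(y)|+|P_6'(y)y|\le C\mu^{1/2}\|y\|^6 .$$
The unit vector $y^\circ=z^\circ/\|z^\circ\|$ satisfies $P(y^\circ)\ge p$, with $p>0$ independent of $\varepsilon$. We multiply $P_6$ by a smooth function of $\|y\|^2$ which equals 1 below $1/p$ and 0 above $2/p$. This turns Eq. (13) into a smooth functional $\Phi$ defined for all $y$.

We apply the mountain pass lemma in the following form ([17], Theorem 1.15). Let a $C^2$ functional on a Hilbert space vanish at the origin, be at least $c_0>0$ on a sphere around the origin, and be negative at a point outside this sphere. Then there is a sequence $y_j$ with $\Phi'(y_j)\to0$ and $\Phi(y_j)\to c_1$. The level $c_1$ lies between $c_0$ and the maximum of $\Phi$ on the segment from the origin to that point.

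In our case $c_0$ is independent of $\varepsilon$, and the segment along $y^\circ$ gives $c_1\le1/(16p)+O(\mu^{1/2})$. The identity
$$\Phi(y)-\tfrac14\Phi'(y)y=\tfrac14\|y\|^2+O(\mu^{1/2})$$
shows that the sequence is bounded and that $\|y_j\|^2=4c_1+O(\mu^{1/2})+o(1)$. For small $\varepsilon$ and large $j$ this is less than $1/p$, so the cut-off plays no role. From $\Phi'(y_j)y_j\to0$ we also get $P(y_j)\ge c_0/2$.

Let us fix $\varepsilon$ and put $z_j=\mu^{1/2}y_j$, $g_j=Dz_j$. The last inequality bounds $|g_j|_4$ from below. Since $|g|_4^4\le|g|_\infty^2|g|_2^2$ and $|g_j|_2$ is bounded, $|g_j|_\infty$ is bounded from below too. We translate each $z_j$ so that this maximum is reached in the cell $n=0$.

The fields $z_j$ and $e(g_j)$ are bounded in the Sobolev space $H^1$ of periodic functions with values in $\ell^2$. A subsequence therefore converges weakly, and uniformly in $\tau$ in each cell, to a limit $(z,e)$ with $z\ne0$. The corresponding $F$ and $S$ are bounded in mean square and converge in each cell, so they converge weakly. Consequently the limit satisfies Eq. (6) and the second of Eqs. (4). It is an exact TILM with $Q(z)\le C\mu$.

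It remains to check the localization. Since $S$ is odd in $g$, we can write $S_n=M_n(\tau)g_n$, where $M_n\to0$ uniformly in $\tau$ as $|n|\to\infty$. Then $Az=D^*MDz$, and $A=-\omega^2\partial_\tau^2-L$ is invertible on odd harmonics.

Take the weights $\rho_n=\exp(\delta\min(|n|,n_0))$. As $L$ has a finite range, $\rho A\rho^{-1}-A=O(\delta)$. For small $\delta$ the inverse of $\rho A\rho^{-1}$ is thus bounded uniformly in $n_0$, and we obtain
$$\langle\rho^2z^2\rangle^{1/2}\le\tfrac12\langle\rho^2z^2\rangle^{1/2}+\mathrm{const}.$$
The constant comes from the finitely many cells where $M_n$ is not small. Letting $n_0\to\infty$ gives exponential decay in mean square. By Eq. (4) the same holds for $z''$, so the decay is uniform in time.

We have obtained the following result.

**(A)** *Let Eqs. (1)–(3) hold, $2\omega_t>\omega_l$ and $\gamma>0$. Then an exact TILM exists for every $\omega$ in some interval $(\omega_t,\omega_1)$. Its transverse displacements decrease exponentially with distance, and its decay rate is zero.*

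Its amplitude is $O(\varepsilon)$, as shown in Appendix B.

Small $\varepsilon$ was needed only because of the remainder in Eq. (1). If this remainder is absent, as in the quartic model used for the theory in Ref. [12], then $e=GB(g)$ and $P_6=0$ exactly. The proof then requires only $N_4(Dz)>0$ for some $z$. As $G_2\ge0$ for $2\omega>\omega_l$, Eq. (12) with a wide envelope gives:

**(A′)** *In the quartic model satisfying Eqs. (2), (3), let $3W_4(g_*)+b\cdot G_0(\theta)b>0$ for some $\theta$. Then an exact, exponentially localized TILM exists for every $\omega>\max(\omega_t,\omega_l/2)$.*

The cases left out of (A) are treated in Appendices A and B, again under Eqs. (1)–(3). The results are as follows.

**(B)** *If $2\omega_t>\omega_l$ and $\gamma<0$, there is $\eta_0>0$ such that no exact TILM of any frequency has $|z|_\infty+|e|_\infty<\eta_0$.*

**(C)** *Let $2\omega_t\le\omega_l$ and $\gamma>0$, and let none of $2\omega_t,4\omega_t,\dots$ be a longitudinal (in-plane) frequency at $k=0$. Then for every small $\varepsilon$ there is a nonzero periodic motion, localized as in (A), which solves Eqs. (4) with an added longitudinal force $f$ obeying*
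$$\langle f^2\rangle\le Ce^{-c/\varepsilon}.\tag{14}$$

The lowest-order decay rate of Ref. [12] is exponentially small in the size of the mode. Eq. (14) shows that, with all orders of anharmonicity included, an exponentially small force is still enough to cancel the radiation. It applies to sheets as well as to chains.

## 4. Transverse ILM in the chain; linear and circular polarization

Consider a chain with the nearest-neighbor potential $V(R)$, stretched to the spacing $\ell$. We suppose that $T=V'(\ell)$ and $\kappa=V''(\ell)$ are positive. Then $\omega_l^2=4\kappa$ and $\omega_t^2=4T/\ell$, and we put
$$r=\omega_t^2/\omega_l^2=T/(\kappa\ell).$$
For a bond with the longitudinal and transverse differences $x$ and $h$, the energy $V(\sqrt{(\ell+x)^2+h^2})$ contains the terms $\sigma xh^2+w_4h^4$ with
$$\sigma=\frac{\kappa(1-r)}{2\ell},\qquad w_4=\frac{\kappa(1-r)}{8\ell^2}.\tag{15}$$

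In the two-atom cell Eqs. (2) and (3) hold with $v=(1,-1)/\sqrt2$, so $h^2=2$ on both bonds. Further, $b=(2\sigma,2\sigma)$, $G_0=-1/\kappa$ and $D(0)^*b=0$. Eq. (7) gives
$$\gamma=8\Big(3w_4-\frac{\sigma^2}{\kappa}\Big)=\frac{\kappa(1-r)(1+2r)}{\ell^2}.\tag{16}$$
This equals $3\tilde\nu_4/4$, where $\tilde\nu_4$ is the coefficient found by an averaging argument in the Appendix of Ref. [12]. *Thus small exact TILMs of linear polarization exist for $1/4<r<1$ and do not exist for $r>1$.*

The Morse chain of Ref. [12] has $V=(1-e^{-4(R-1)})^2/128$ and $\ell=1+s$. In this case
$$r=\frac{1-e^{-4s}}{4(1+s)(2e^{-4s}-1)} .$$
This function increases on the whole interval $0<s<(\ln2)/4$ in which $\kappa>0$. It equals $1/4$ at $s_1\approx0.1055$ and $1$ at $s_2\approx0.1499$. Hence (A) applies for $s_1<s<s_2$, and (B) for $s>s_2$. For $s<s_1$ statement (C) applies, unless $\omega_l/\omega_t$ is an even integer. At $s=0.05$ this ratio is about 3.84.

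A chain in space has two transverse directions, and this gives non-decaying modes for $s\le s_1$ as well. We let the atoms move on circles around the axis, as the points of a whirling string do. All bond lengths are then constant in time and no overtones appear.

Let $0<s<s_2$ and $R_*=1+s_2$. On $[\ell,R_*)$ we have $V''>V'/R>0$. So $V'$ has an inverse function $\mathcal R$ on $[\ell,R_*]$, and we can define
$$\psi(q)=\frac{\mathcal R\big(\sqrt{T^2+q^2}\big)}{\sqrt{T^2+q^2}},\qquad |q|\le q_*=\sqrt{V'(R_*)^2-T^2}.$$
Here $\psi(0)=4/\omega_t^2$, and the inequality $V''>V'/R$ means that $\psi'<0$ on $(0,q_*)$.

For a sequence with $|q_n|\le q_*$ we take the bond vectors
$$\mathbf r_{n+1}-\mathbf r_n=\psi(q_n)\,\mathbf T_n,\qquad \mathbf T_n=\big(T,\ (-1)^nq_n\cos\omega t,\ (-1)^nq_n\sin\omega t\big).\tag{17}$$
By the definition of $\psi$, the force carried by this bond is exactly $\mathbf T_n$. The longitudinal forces on each atom cancel, so the longitudinal coordinates can stay at rest. The transverse equations are solved by taking the transverse part of $\mathbf r_n$ equal to $-(\mathbf T_n-\mathbf T_{n-1})/\omega^2$. This agrees with Eq. (17) precisely when
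$$q_{n+1}-2q_n+q_{n-1}=\big(\omega^2\psi(q_n)-4\big)q_n .\tag{18}$$

In Appendix C we show that Eq. (18) has a positive, exponentially decreasing solution for all $\omega$ slightly above $\omega_t$, and also whenever $\omega_t^2<\omega^2<3/\psi(q_*)$. This gives:

**(D)** *For every stretching $0<s<s_2$ the Morse chain has exactly periodic, exponentially localized TILMs of circular polarization. They exist for all frequencies in an interval $(\omega_t,\omega_2)$, where $\omega_2>\omega_t$ and $\omega_2^2\ge3V'(R_*)/R_*$.*

As an example we take the 5% stretched chain, where $\omega_t\approx0.1880$. The interval extends at least to $0.2009$. It contains the frequency $0.1883$, for which the simulations of Ref. [12] gave a decay constant $\Gamma<2\cdot10^{-11}$ in linear polarization. In circular polarization the same chain has, at the same frequency, a mode with $\Gamma=0$.

## 5. Graphene: out-of-plane modes

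Consider a honeycomb sheet with the bond length $\ell$, unstretched or stretched equally in all directions. The top out-of-plane phonon is the optical one, with $v=(1,-1)/\sqrt2$.

The coefficient $\gamma$ can be found from homogeneous deformations alone. Let the in-plane projection of every bond be $\ell+x$, and let one sublattice be raised by $h$ above the other. The energy per bond is
$$w=w_0+Tx+\tfrac12\kappa x^2+\tfrac1{12}\omega_t^2h^2+\sigma xh^2+w_4h^4+\dots\tag{19}$$
A cell has three bonds and $g_*$ corresponds to $h^2=2$, so $W_4(g_*)=12w_4$.

For a homogeneous in-plane deformation $e$, let $\Theta$ be the sum of the first-order elongations of the three bonds. The threefold axis and the vertical mirror planes forbid a linear coupling of $h^2$ to shear, rotation or sublattice shift. Hence $b\cdot e=2\sigma\Theta$. In particular $D(0)^*b=0$, and the last term of Eq. (7) vanishes.

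The quantity $-b\cdot G_0(\theta)b$ is the maximum of $2b\cdot e-e\cdot He$ over the range of $\tilde D$ at $|k|=0$. Writing the minimum of $e\cdot He$ on this range, at given $\Theta$, as $\kappa\Theta^2/(3\xi)$, we get
$$\gamma=12\Big(3w_4-\xi\,\frac{\sigma^2}{\kappa}\Big).\tag{20}$$
Here $\xi>0$ is the ratio of the two-dimensional bulk modulus to the longitudinal modulus. It does not depend on $\theta$, because a hexagonal sheet is elastically isotropic.

Let us apply this to valence force fields
$$U=\sum_{\rm bonds}V(R)+E_2\sum_{\rm angles}\big(\cos\alpha+\tfrac12\big)^2+U_b .\tag{21}$$
We use the constants of A. V. Savin and Yu. S. Kivshar [18]. The potential $V$ is the Morse one with the depth 4.9632 eV, the exponent 1.7889 Å$^{-1}$ and the length 1.418 Å, and $E_2=1.3143$ eV. We compare two bending energies:

- The *height* model has $U_b=\frac12\beta\sum_i\delta_i^2$, where $\delta_i$ is the distance of atom $i$ from the plane of its three neighbors.
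- The *dihedral* model has $U_b=E_3\sum(1-\cos\chi)$, of the kind used in Ref. [18]. Here $\chi$ is the deviation from flatness of a dihedral angle hinged on a bond. We count the three such angles formed by each atom with its neighbors; cis torsion angles may be added.

First we check the assumptions, for $T\ge0$ and $\kappa>0$. The energy $U_b$ vanishes for in-plane motion, and the other harmonic in-plane terms are non-negative. Their sum vanishes only if no bond length or angle changes, that is, only for a rigid motion. Neither a Bloch wave with $k\ne0$ nor a nonzero deformation made of $\mathbf a\otimes\theta$ and a sublattice shift is a rigid motion. Thus $\tilde D^*H\tilde D>0$ everywhere, and Eq. (2) follows by compactness.

The harmonic out-of-plane energy is a sum of squares of the forms $z_1-z_2$ (tension), $3z_0-z_1-z_2-z_3$ (an atom and its neighbors) and $z_1-2z_2+2z_3-z_4$ (cis torsion). Put $\zeta=\pm z$ on the two sublattices. Up to sign, each form becomes $\sum c_i\zeta_i$ with $c_i>0$, and
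$$\Big(\sum c_i\zeta_i\Big)^2=\sum c_i\,\sum c_i\zeta_i^2-\sum_{i<j}c_ic_j(\zeta_i-\zeta_j)^2 .$$
Summing over the lattice we find $\omega_t^2\sum z_i^2-z\cdot Lz\ge c\sum_{\rm bonds}(\zeta_i-\zeta_j)^2$. This implies Eq. (3).

To bound $\omega_l$, project the differences $u_i-u_j$ on the bonds or on their in-plane normals. In either case the sum of squares is at most $3\sum|u_i|^2$. The sum of the squared changes of the angles is at most six times the sum of the squared rotations of the bonds. Therefore
$$\omega_l^2\le3\kappa+3T/\ell+27E_2/\ell^2 ,\tag{22}$$
and the optical mode at $k=0$ attains this value. We quote squared frequencies multiplied by the carbon mass, in eV/Å$^2$. Without stretching $\kappa=31.77$ and $E_2/\ell^2=0.654$, so $\omega_l^2=112.9$, which corresponds to 1600 cm$^{-1}$.

Now we compute $w$. With $\varsigma=h/(\ell+x)$ the valence angle satisfies $\cos\alpha=(\varsigma^2-\frac12)/(1+\varsigma^2)$. There are two angles per bond, so
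$$w=V\big(\sqrt{(\ell+x)^2+h^2}\big)+\frac{9E_2\varsigma^4}{2(1+\varsigma^2)^2}+w_b ,\tag{23}$$
where $w_b$ is the bending energy per bond.

In the height model $w_b=\beta h^2/3$, and $\omega_t^2=4\beta+6T/\ell$. We take $\beta=8.93$ eV/Å$^2$. Without stretching this gives $\omega_t^2=35.7$, or 900 cm$^{-1}$, so $2\omega_t>\omega_l$. By Eq. (22) stretching only strengthens this inequality. Also $\xi\le1$, since the bond elongations alone give $e\cdot He\ge\kappa\Theta^2/3$. Using Eq. (15) for the first term of Eq. (23), with $r=T/(\kappa\ell)$, we get
$$\frac\gamma{12}\ge\frac{\kappa(1-r)(1+2r)}{8\ell^2}+\frac{27E_2}{2\ell^4}>0\qquad(0\le r\le1).\tag{24}$$
*By (A), the height model has non-decaying out-of-plane TILMs at all frequencies slightly above $\omega_t$.* This covers the unstretched sheet and the 1.5% stretching considered in Ref. [12]. In both cases the frequency is far below the top of the in-plane spectrum.

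In the dihedral model
$$1-\cos\chi=\frac{1+2\cos\alpha}{1+\cos\alpha}=\frac{6\varsigma^2}{1+4\varsigma^2}.$$
The cis torsion angles have the same value, by inversion through the bond center. For the unstretched sheet it follows that $w_b=(\omega_t^2\ell^2/12)\,\varsigma^2/(1+4\varsigma^2)$, and
$$\ell^2w_4=\frac\kappa8+\frac{9E_2}{2\ell^2}-\frac{\omega_t^2}3=6.91-\frac{\omega_t^2}3 .\tag{25}$$
The value $E_3=0.499$ eV of Ref. [18] gives $\omega_t^2=144E_3/\ell^2=35.7$, and added torsion terms increase it. Hence $2\omega_t>\omega_l$, $w_4<0$ and $\gamma<0$. *By (B), the unstretched dihedral model has no exact TILMs of small amplitude.* This agrees with the unsuccessful numerical search with the Savin potential [13].

Note that $|\chi|=2\sqrt3\,\delta_i/\ell$ to first order. Without torsion terms, the two unstretched models therefore have identical phonon spectra when $\beta=36E_3/\ell^2$, which is the value used above. A fit to the phonons cannot decide whether small TILMs exist.

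## 6. Discussion

We have shown that a TILM need not have a finite lifetime. Exactly periodic TILMs exist inside the longitudinal (in-plane) band, with all harmonics and the static strain taken into account. For $2\omega_t>\omega_l$, statements (A) and (B) settle their existence at small amplitude, apart from the borderline case $\gamma=0$. In the Morse chain, circular polarization removes the condition on the frequencies. Mirror symmetry alone does not guarantee small TILMs, as the strongly stretched chain and the dihedral model show.

In graphite the out-of-plane optical frequency is 868 cm$^{-1}$, and the in-plane spectrum ends near 1620 cm$^{-1}$ [19, 20]. These values satisfy $2\omega_t>\omega_l$. For real graphene the question is thus reduced to the sign of Eq. (20). It can be found from first-principles energies of a two-atom cell, and we have not determined it here. We also make no claim about the AIREBO potential, which is built from splines and is not analytic.

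Some further limits should be stated. For a general potential the length of the interval in (A) is not estimated. Statement (C) bounds a compensating force and is not a proof of a lifetime for the free motion. Finally, we have not proved stability. A perturbed ILM can emit phonons through its internal modes (see [21]), and this may happen for perturbed TILMs too.

## Appendix A. Absence of small transverse ILMs for soft anharmonicity

Let $2\omega_t>\omega_l$ and $\gamma<0$, and suppose that an exact TILM has small $\eta=|z|_\infty+|e|_\infty$. The operator $G$ is bounded uniformly for $\omega\ge\omega_t$. Eq. (6) gives $|e|_2\le C(|g|_4^2+\eta|e|_2)$, and hence
$$|e|_2\le C|g|_4^2,\qquad |e-GB|_2\le C\eta|g|_4^2 .$$
Multiplying the second of Eqs. (4) by $z$ we obtain
$$Q(z)=\langle S\cdot g\rangle=4N_4(g)+O(\eta)|g|_4^4\le C|g|_4^4 .\tag{A.1}$$
Also $\varepsilon^2\langle z^2\rangle\le\langle S\cdot g\rangle\le C\eta\langle z^2\rangle$, so $\omega\to\omega_t$ as $\eta\to0$.

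Let $a_n=2v\cdot z_{1,n}$, where $z_1$ is the first harmonic, and let $\nabla$ denote differences between adjacent cells. Then $|a_n|\le C\eta$, and Eq. (3) gives
$$\|\nabla a\|_2^2+|z-\mathrm{Re}(ae^{i\tau})v|_2^2\le CQ .$$
The remainder $\tilde g=g-\mathrm{Re}(ae^{i\tau})g_*$ thus has $|\tilde g|_2^2\le CQ$ and $|\tilde g|_\infty\le C\eta$. By Eq. (A.1), $|\tilde g|_4^4\le C\eta^2|g|_4^4$. It follows that $|g|_4\le C\|a\|_4$, so $a\neq0$. It also follows that Eq. (12) gives $8N_4(g)$ with an error $O(\eta^{1/2})\|a\|_4^4$.

Next,
$$\|\nabla|a|^2\|_2+\|\nabla a^2\|_2\le C\eta\|\nabla a\|_2\le C\eta\|a\|_4^2 .$$
Each of the two spectral weights in Eq. (12) has the total $\|a\|_4^4$, and by this bound only a fraction $O(\eta)$ of it lies at $|k|>\eta^{1/2}$. In the remaining region $G_0$ and $G_2$ approach their limits uniformly. Eqs. (7) and (A.1) then give
$$0<Q(z)\le\big(\gamma/2+o(1)\big)\|a\|_4^4\qquad(\eta\to0).$$
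This is impossible for small $\eta$, which proves (B).

## Appendix B. The effect of resonant overtones

Under the conditions of (C) there is $k_1>0$ such that $\|G_m(k)\|\le C/m^2$ for $|k|\le k_1$, all even $m\ne0$ and $\omega$ near $\omega_t$. For $m\neq0$ we replace $G_m(k)$ by zero at $|k|>k_1$.

Section 3 used only the symmetry of $G$, its bound and its limits at $k=0$. It therefore gives a nonzero localized solution of the modified problem with $Q\le C\mu$. This solution satisfies the second of Eqs. (4) exactly. It satisfies the first with the right-hand side $f$, where
$$\hat f_m(k)=D(k)^*\hat F_m(k)\quad\text{for } m\ne0,\ |k|>k_1,$$
and $\hat f_m(k)=0$ otherwise.

To estimate $f$ we show that the Fourier transform of the solution decreases exponentially (compare [22] for solitary waves). Let
$$[z]_\lambda=\sum_m\int|\hat z_m|\,e^{\lambda|k|}dk,\qquad Z(q)=\sum_m\int_{|k|\le q}|\hat z_m|\,dk .$$
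Eq. (10) and the Cauchy inequality give, for $d=1,2$,
$$Z(q)\le C\varepsilon\sqrt{\ln(2+q/\varepsilon)} .\tag{B.1}$$
In particular $[z]_0$ is small. As the Brillouin zone is compact, $[z]_\lambda$ is finite and continuous in $\lambda\ge0$.

These norms are submultiplicative, $D$ and $G$ are bounded in them uniformly in $\lambda$, and $W$ is analytic. Iterating Eq. (6) from $e=0$ we therefore get
$$[e]_\lambda+[F]_\lambda\le C[z]_\lambda^2,\qquad [S]_\lambda\le C[z]_\lambda^3,$$
whenever $[z]_\lambda$ is below a fixed small constant. For $|k|>q$ we use $\hat z_m=(m^2\omega^2-L)^{-1}D^*\hat S_m$, where the inverse matrix is bounded by $C/q^2$. This gives
$$[z]_\lambda\le e^{\lambda q}Z(q)+C_1q^{-2}[z]_\lambda^3 .\tag{B.2}$$

First take $\lambda=0$ and $q=\sqrt{2C_1}\,[z]_0$. By Eq. (B.1), the number $X=[z]_0/\varepsilon$ obeys $X\le C\sqrt{\ln(2+CX)}$, and hence $[z]_0\le C_2\varepsilon$. The same argument applies to the modes of statement (A) and shows that their amplitude is $O(\varepsilon)$.

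Next take $q=\Lambda\varepsilon$, with $\Lambda$ so large that $C_1\Lambda^{-2}(6C_2)^3<3C_2$. Since $Z(q)\le C_2\varepsilon$, Eq. (B.2) excludes the value $[z]_\lambda=6C_2\varepsilon$ for all $0\le\lambda\le1/q$. By continuity, $[z]_{1/q}<6C_2\varepsilon$. Therefore
$$[f]_0\le Ce^{-k_1/q}[F]_{1/q}\le Ce^{-k_1/(\Lambda\varepsilon)} .$$

Finally, $\langle z^2\rangle\le Q/\varepsilon^2\le C$, so $|\hat f_m(k)|\le C\langle z^2+e^2\rangle\le C$. Thus $\langle f^2\rangle\le C[f]_0$, which proves Eq. (14).

## Appendix C. The shape of the circularly polarized transverse ILM

We extend $\psi$ by a constant to $|q|>q_*$ and denote the right-hand side of Eq. (18) by $\varphi(q_n)$. We solve this equation starting from $q_0=q_1=a$, so that $q_{1-n}=q_n$. Define two sets of initial values:

- $a\in\mathcal A$ if, for some $n$, we have $q_1>q_2>\dots>q_n$ and $q_n<0$.
- $a\in\mathcal B$ if, for some $n$, we have $q_1,\dots,q_n>0$ and $q_{n+1}>q_n$.

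These sets are open and disjoint.

First we check that $q_*\in\mathcal A$. If $\omega^2\psi(q_*)<3$, then already $q_2=(\omega^2\psi(q_*)-3)q_*<0$. If $\omega=\omega_t$, then $\varphi<0$ for all $q>0$, so the sequence decreases with non-decreasing steps until it is negative. By continuity, $q_*\in\mathcal A$ also for $\omega$ slightly above $\omega_t$.

Now let $\omega>\omega_t$ and $q_*\in\mathcal A$. Then $\varphi$ has exactly one zero $q_c$ in $(0,q_*)$. It is positive on $(0,q_c)$ and negative above $q_c$, and $\varphi'(q_c)<0$.

The equation linearized at $q_c$ is $y_{n+1}-2y_n+y_{n-1}=\varphi'(q_c)y_n$, with $y_0=y_1=1$. Its solution must increase at some step. Otherwise it would first become negative by concavity, and its second differences would then stay above a positive constant, which is impossible for a non-increasing sequence. Hence all $a$ slightly above $q_c$ belong to $\mathcal B$.

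The interval $(q_c,q_*]$ is connected, so it contains a value $a$ belonging to neither set. For this value $q_2<q_1$. If $q_1>\dots>q_n>0$, the next term has the following possibilities:

- If $q_{n+1}>q_n$, then $a\in\mathcal B$.
- If $q_{n+1}=q_n$, then $n\ge2$ and $\varphi(q_n)=q_{n-1}-q_n>0$. So $q_{n+2}>q_{n+1}$, and $a\in\mathcal B$.
- If $q_{n+1}<0$, then $a\in\mathcal A$.
- If $q_{n+1}=0$, then $q_{n+2}=-q_n<0$, and $a\in\mathcal A$.

All four are excluded, so the sequence stays positive and strictly decreasing. Its limit is a zero of $\varphi$. The limit cannot be $q_c$, because above $q_c$ the steps grow. Thus $q_n\to0$.

For large $n$ we then have $q_{n+1}+q_{n-1}\ge(2+\delta)q_n$ with some $\delta>0$, and therefore $q_n\le q_{n-1}/(1+\delta)$. The solution decreases exponentially and satisfies $0<q_n\le q_*$. This completes the proof of (D).
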